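# Isolated singularities of conformally flat metrics with constant $Q/R$-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study conformally flat metrics of positive scalar curvature in dimension $n\ge5$ whose $Q$-curvature is a constant positive multiple of the scalar curvature. We classify these metrics on the twice punctured sphere, where the singular ones form a one-parameter family of Delaunay type. We prove that every isolated singularity is either removable or asymptotic to a member of this family, with optimal error, and that a Pohozaev invariant decides between the two cases. As a consequence we obtain a compactness theorem for complete metrics on the sphere with finitely many punctures.

## 1. Introduction

Because the conformal group of the sphere is not compact, conformally invariant curvature equations lead naturally to singular solutions. For scalar curvature the theory is classical. Schoen [Sch] constructed complete conformal metrics of constant positive scalar curvature on punctured spheres. Caffarelli, Gidas and Spruck [CGS] showed that an isolated singularity is either removable or modeled on a periodic metric on the cylinder. Korevaar, Mazzeo, Pacard and Schoen [KMPS] refined these asymptotics, and Pollack [Pol] proved a compactness theorem for the space of such metrics.

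Much of this theory has been extended to the fourth order $Q$-curvature. On a manifold of dimension $n\ge5$ this is
$$Q_g=-\Delta_gJ-\frac{2}{(n-2)^2}|E|^2+\frac{n^2-4}{2n}J^2,\qquad J=\frac{R_g}{2(n-1)},\tag{1}$$
where $R_g$ is the scalar curvature and $E$ is the trace-free Ricci tensor. For constant $Q$-curvature, Lin [Lin] and Frank and König [FK] classified the solutions on the twice punctured sphere. Jin and Xiong [JX] described local singularities, and Andrade, do Ó and Ratzkin [ADR] proved the analog of Pollack's theorem.

Recently Ge, Wang and Wei [GWW] introduced a Yamabe problem for the quotient of these two curvatures. Normalized so that the unit sphere is a solution, it reads
$$\frac{Q_g}{R_g}=\frac{n^2-4}{8(n-1)},\qquad R_g>0.\tag{2}$$
We call a metric satisfying (2) *admissible*. For $g=u^{4/(n-4)}|dx|^2$ the problem becomes
$$\Delta^2u=\frac{(n-4)(n+2)}{4}\,u^{\frac2{n-4}}(-\Delta)u^{\frac{n-2}{n-4}},\qquad -\Delta u^{\frac{n-2}{n-4}}>0,\tag{3}$$
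and we also call a smooth positive solution of (3) admissible.

The regular theory has developed quickly. Ge, Wang and Wei solved (2) on closed manifolds under positivity assumptions, and Li, Wang and Wei [LWW] found noncompact families of solutions when $n\ge25$. Lu [Lu] proved that the admissible solutions on $\mathbf R^n$ are the bubbles
$$u(x)=\Big(\frac{2\ell}{\ell^2+|x-x_0|^2}\Big)^{\frac{n-4}2},\tag{4}$$
and that this fails without a sign condition. Frank, Ge, Wang and Wei [FGWW] proved the associated sharp Sobolev inequality and classified the homoclinic solutions of the radial equation. To our knowledge, solutions with nonremovable singularities have not been treated. They are the subject of this paper.

We begin with two punctures. Let
$$\epsilon_n=\Big(\frac{n^2(n-4)}{(n-2)^2(n+2)}\Big)^{\frac{n-4}4}.$$

**Theorem 1.** *Let $n\ge5$. For each $\epsilon\in(0,\epsilon_n]$ there is exactly one function $v_\epsilon$ on $\mathbf R$ with $v_\epsilon(0)=\min v_\epsilon=\epsilon$ such that the functions*
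$$u_{\epsilon,\tau}(x)=|x|^{\frac{4-n}2}v_\epsilon(-\log|x|+\tau),\qquad\tau\in\mathbf R,\tag{5}$$
*are admissible on $\mathbf R^n\setminus\{0\}$. It is constant if $\epsilon=\epsilon_n$, and nonconstant and periodic otherwise. Every admissible solution on $\mathbf R^n\setminus\{0\}$ has the form (4) or (5).*

We call (5) the *Delaunay solutions* and $\epsilon$ the *necksize*. They model all isolated singularities.

**Theorem 2.** *Let $n\ge5$, let $u$ be admissible in $B_1\setminus\{0\}$, and let $\mathcal P(u)$ be its Pohozaev invariant, defined in (14). Then $\mathcal P(u)\ge0$. If $\mathcal P(u)=0$, then $u$ extends to an admissible solution in $B_1$. If $\mathcal P(u)>0$, then there are $\epsilon\in(0,\epsilon_n]$, determined by $\mathcal P(u)$, and $\tau\in\mathbf R$ such that*
$$u(x)=u_{\epsilon,\tau}(x)\,(1+O(|x|))\qquad\text{as }x\to0.$$

No growth, energy or completeness hypothesis is needed, and the error term is optimal.

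Let $\mathring g$ be the round metric. Let $\mathcal M_k$ be the set of complete admissible metrics $g=U^{4/(n-4)}\mathring g$ on $\mathbf S^n\setminus\Lambda$, where $\Lambda=\{p_1,\dots,p_k\}$ is any set of $k$ points. By Theorem 2 each puncture has a necksize
$$\epsilon_j(g)=\liminf_{x\to p_j}\operatorname{dist}_{\mathring g}(x,p_j)^{\frac{n-4}2}U(x)\in(0,\epsilon_n].$$

**Theorem 3.** *Let $g_i\in\mathcal M_k$. Suppose that the punctures $p_j^i$ converge to distinct points $p_j$, and that $\epsilon_j(g_i)\to\bar\epsilon_j\in[0,\epsilon_n]$. Then a subsequence converges in $C^\infty_{\rm loc}(\mathbf S^n\setminus\{p_1,\dots,p_k\})$.*

*If every $\bar\epsilon_j$ vanishes, the limit is zero or a round metric. Otherwise it extends to a complete admissible metric on $\mathbf S^n\setminus\{p_j:\bar\epsilon_j>0\}$, with necksize $\bar\epsilon_j$ at $p_j$. In particular, for each $\delta>0$ the set*
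$$\{g\in\mathcal M_k:\ \operatorname{dist}_{\mathring g}(p_j,p_l)\ge\delta\text{ for }j\ne l,\ \ \epsilon_j(g)\ge\delta\text{ for all }j\}$$
*is sequentially compact.*

We do not address the existence of metrics in $\mathcal M_k$ for $k\ge3$.

As in [Pol] and [ADR], convexity of balls prevents bubbling and Pohozaev invariants prevent collapse. Three points need new arguments.

* The right side of (3) has no lower bound in terms of $u$ alone, so the usual test function estimates are unavailable. We replace them by a spectral inequality (Lemma 4).
* Lu found a way to write (3) as a second order system, but its second unknown is not conformally covariant and is not known to be positive for local solutions. We show that it is positive in the inverted chart at any puncture (Lemma 7).
* The radial equation is not of the type treated in [vdB] and [FK]. We write it as a Hamiltonian system, which turns out to be cooperative because the Pohozaev invariant is positive (Section 5).

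## 2. Preliminaries

### 2.1. Rewriting the equation

Throughout we set
$$a=\frac{n-4}2,\qquad b=\frac1a,\qquad\gamma=\frac{(a+1)(a+3)}2,\qquad\kappa=\frac{\gamma}{1+2b},$$
and for a solution $u$ we write
$$V=u^{2b},\qquad z=-\Delta u,\qquad Z=z-\kappa Vu.$$
If $\varphi$ is a Möbius transformation and $u$ is admissible, then so is $|\varphi'|^a\,u\circ\varphi$. The transformation law for scalar curvature gives
$$z-b\frac{|\nabla u|^2}u=aJVu.\tag{6}$$
In particular $z>0$.

Equation (3) says that $-\Delta z=2\gamma V(z-b|\nabla u|^2/u)$, while $-\Delta(\kappa Vu)=\gamma V(z-2b|\nabla u|^2/u)$. Subtracting gives the system of [Lu]:
$$-\Delta u=Z+\kappa Vu,\qquad-\Delta Z=\gamma Vz=\gamma V(Z+\kappa Vu).\tag{7}$$

By (1), the equation also reads
$$-\Delta_gJ=\frac{2}{(n-2)^2}|E|^2+\frac{(a+1)(a+3)}{a+2}\,J\,(a+2-J).\tag{8}$$
As in [GM], the strong maximum principle shows that a solution with $J\ge0$ on a connected set has either $J>0$ or $J\equiv0$. In the second case $E\equiv0$ and the metric is flat.

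### 2.2. Local estimates

We first use a power of $J$ as a supersolution. Related inequalities appear in dimension four in [JLW] and [Jin].

**Lemma 4.** *Let $u$ be admissible on an open set $\Omega\subset\mathbf R^n$. Then*
$$\frac{n(n-2)}4\int Vf^2\le\int|\nabla f|^2\qquad\text{for all }f\in C_c^\infty(\Omega).\tag{9}$$
*If $B_{2r}(x)\subset\Omega$, then with $C=C(n)$,*
$$r^{-n}\int_{B_r(x)}Vu\le Cr^{-a-2},\qquad Z(x)\ge-Cr^{-a-2}.\tag{10}$$

*Proof.* Let $s=\frac{a+2}{a+3}<1$. By (8),
$$-\Delta_gJ^s\ge-sJ^{s-1}\Delta_gJ\ge(a+1)(a+2-J)J^s.$$
The conformal Laplacian of $g$ is $-\Delta_g+(a+1)J$. By its covariance, the positive function $\Psi=u^{1+b}J^s$ satisfies $-\Delta\Psi\ge(a+1)(a+2)V\Psi$. Multiplying by $f^2/\Psi$ and integrating gives (9).

Now take $f=\eta\sqrt u$ and use $|\nabla u|^2/u\le az$, which follows from (6). We obtain
$$\int Vu\,\eta^2\le C\int u\,(|\nabla\eta|^2+|\Delta\eta^2|).$$
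Let $\eta$ be a high power of a standard cutoff function for $B_r(x)\subset B_{2r}(x)$. Hölder's inequality then gives the first bound in (10). By (7) the negative part $Z_-$ is subharmonic, and $Z_-\le\kappa Vu$. The mean value inequality gives the second bound. $\square$

**Lemma 5.** *Let $u$ be admissible in $B_{2r}$ with $r^2V\le M$. Then $\sup_{B_r}u\le C\inf_{B_r}u$ and $r^m|\nabla^mu|\le C_mu$ on $B_r$. The constants depend only on $n$, $M$ and $m$.*

*Proof.* Scale so that $r=1$. Since $u$ is positive and superharmonic,
$$\int_{B_{7/4}}(u+z)\le C\int_{B_{15/8}}u\le C\inf_{B_{3/2}}u.$$
Also $|Z|\le z+Cu$. Regard (7) as a linear system for $(u,Z)$ with bounded coefficients. Interior estimates bound the $W^{2,q}(B_{3/2})$ norms of $u$ and $Z$ by $C_q\inf_{B_{3/2}}u$, for every finite $q$. This proves the Harnack inequality. The higher estimates follow by Schauder theory, since $V=V(0)(u/u(0))^{2b}$. $\square$

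**Lemma 6.** *Let $F\subset\mathbf S^n$ be finite. Let $U_i^{2b}\mathring g$ be admissible metrics such that, on each compact subset of $\mathbf S^n\setminus F$, the $U_i$ are eventually defined and uniformly bounded. Then a subsequence converges in $C^\infty_{\rm loc}(\mathbf S^n\setminus F)$, either to zero or to an admissible metric.*

*Proof.* By Lemma 5 a subsequence converges to zero or to a positive solution with $J\ge0$. If the latter is not admissible, it is flat. By Liouville's theorem on conformal maps, its conformal factor is then a positive constant in a suitable Euclidean chart. Inequality (9) passes to the limit in this chart, and it fails for constant $V$ on large balls. $\square$

**Lemma 7.** *Let $u$ be admissible in $B_1\setminus\{0\}$.*

*(a) Near the origin, $u$ has a positive lower bound and $Z$ is bounded below.*

*(b) Let $u^*(y)=|y|^{-2a}u(y/|y|^2)$, and let $Z^*$ be the associated function. Then $Z^*>0$ for large $|y|$.*

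*Proof.* (a) A positive superharmonic function in a punctured ball is bounded below near the puncture by its minimum on a fixed sphere. By (10), the subharmonic function $Z_-$ is $O(|x|^{-a-2})=o(|x|^{2-n})$. It is therefore bounded near $0$ by the maximum principle.

(b) We drop the stars, so that $u$ is admissible on $\{|y|>1\}$. By (a), $u\ge c|y|^{4-n}$ for large $|y|$.

By (10), $\liminf_{y\to\infty}Z\ge0$. The maximum principle then gives $Z+C|y|^{2-n}\ge0$ on $\{|y|\ge2\}$ for some $C$. The function $|x|^{2-n}Z(x/|x|^2)+C$ is thus nonnegative and superharmonic in a punctured ball, and extends superharmonically across the origin. If $m(r)$ is the mean of $Z$ over $\{|y|=r\}$, it follows that
$$\beta:=\liminf_{y\to\infty}|y|^{n-2}Z(y)=\lim_{r\to\infty}r^{n-2}m(r)\in(-\infty,\infty].$$
It suffices to show $\beta>0$, so suppose $\beta\le0$.

Then $m\to0$. The nondecreasing function $-r^{n-1}m'(r)$ must be bounded, since otherwise $r^{n-2}m\to\infty$. By (7) this means $\int_{|y|>3}Vz<\infty$. By (6), the function $h=u^{1/2+b}$ therefore has $\int_{|y|>3}|\nabla h|^2<\infty$.

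By (10), the means of $h^2=Vu$ over the annuli $\mathcal A_r=\{r<|y|<2r\}$ tend to zero. Hardy's inequality now gives $\int_{|y|>3}h^2|y|^{-2}<\infty$, so that $\int_{\mathcal A_r}Vu=o(r^2)$. Since $\beta\le0$ and $z=Z+\kappa Vu>0$, we obtain $\int_{\mathcal A_r}z=o(r^2)$.

Summing over dyadic annuli shows that the spherical mean of $u$ satisfies $r^{n-1}\bar u'(r)=o(r^2)$. Its limit at infinity is zero by (10). Hence $\bar u=o(r^{4-n})$, contradicting $u\ge c|y|^{4-n}$. $\square$

### 2.3. Two theorems from the literature

**Theorem 8** (Lu [Lu, Theorem 1.2]). *Let $n\ge5$. A positive $C^4$ solution on $\mathbf R^n$ of the equation in (3), with $-\Delta u^{(n-2)/(n-4)}\ge0$, is constant or has the form (4).*

**Theorem 9** (Lyapunov; see [MHO]). *Suppose the linearization of a smooth Hamiltonian system at an equilibrium has simple eigenvalues $\pm i\mu\ne0$, and no other eigenvalue in $i\mu\mathbf Z$. Then every neighborhood of the equilibrium contains a nonconstant periodic orbit.*

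## 3. Convexity and *a priori* bounds

We call a round ball $B$ *convex* for $g$ if $\partial B$ has nonnegative mean curvature wherever $g$ is defined, with the convention that Euclidean balls are convex for the flat metric. For a Euclidean ball of radius $\rho$ with outer normal $\nu$, this means
$$\partial_\nu\log u\ge-a/\rho\quad\text{on }\partial B.\tag{11}$$
For a half-space it means $\partial_\nu u\ge0$. Convexity of balls is due to Schoen for scalar curvature, and to Chang, Han and Yang [CHY] for $Q$-curvature.

### 3.1. Moving planes

We use the integral form of the method, as in [CLO] and [Lu]. For a function $f$ we write $f_\lambda(x)=f(2\lambda-x_1,x')$. We say that $u$ is *regular at infinity* if its Kelvin transform extends smoothly and positively across the origin.

**Proposition 10.** *Let $K=\Lambda\cup D\subset\{x_1\le\lambda_0\}$, where $\Lambda$ is finite and $D$ is either empty or a closed ball disjoint from $\Lambda$. Let $u$ be admissible on $\mathbf R^n\setminus K$, smooth up to $\partial D$, and regular at infinity. Assume one of the following:*

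*(i) $D$ is empty and $u$ is unbounded near some point of $\Lambda$;*

*(ii) $D$ is not empty, and $u>u_\lambda$ and $Z>Z_\lambda$ on $\partial D$ for all $\lambda>\lambda_0$.*

*Then $\partial_1u\le0$ on $\{x_1\ge\lambda_0\}\setminus K$.*

*Proof.* Regularity at infinity gives $u\sim c|x|^{4-n}$ and $Z\sim z\sim4ac|x|^{2-n}$ with $c>0$. Hence $V=O(|x|^{-4})$ and
$$W:=\gamma^2V^2+\gamma(1+2b)Vz/u=O(|x|^{-6}).$$

For $\lambda>\lambda_0$, define $\phi=(u_\lambda-u)_+$ and $\psi=(Z_\lambda-Z)_+$ on $\Sigma_\lambda=\{x_1<\lambda\}\setminus K$, and extend them by zero. They are continuous off $\Lambda$, and bounded by Lemma 7(a). They tend to zero at infinity, with $\phi\in L^{2n/(n-4)}$ and $\psi\in L^2$.

On $\Sigma_\lambda$ we claim that
$$z_\lambda-z\le\psi+\gamma V_\lambda\phi,\qquad\gamma(V_\lambda z_\lambda-Vz)\le\gamma V_\lambda\psi+W_\lambda\phi.\tag{12}$$
The first inequality follows from $z=Z+\kappa u^{1+2b}$. Where $u_\lambda\le u$, the second follows from $V_\lambda z_\lambda-Vz\le V_\lambda(z_\lambda-z)$. Where $u_\lambda>u$, write
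$$V_\lambda z_\lambda-Vz=V(z_\lambda-z)+(V_\lambda-V)z_\lambda$$
and use $V_\lambda-V\le(1+2b)V_\lambda\phi/u_\lambda$.

By (7) and Kato's inequality, $-\Delta\phi$ and $-\Delta\psi$ are bounded above in $\mathbf R^n\setminus\Lambda$ by the right sides of (12). Since $\phi$ and $\psi$ are bounded, this holds across $\Lambda$ as well. Thus $\phi$ and $\psi$ lie below the Newtonian potentials of these right sides.

Let $S_\lambda=\{\phi+\psi>0\}$ and $\theta_\lambda=\|V_\lambda\|_{L^{n/2}(S_\lambda)}+\|W_\lambda\|_{L^{n/4}(S_\lambda)}$. The Hardy–Littlewood–Sobolev and Hölder inequalities give
$$\|\phi\|_{\frac{2n}{n-4}}\le C\|\psi\|_2+C\theta_\lambda\|\phi\|_{\frac{2n}{n-4}},\qquad\|\psi\|_2\le C\theta_\lambda\big(\|\psi\|_2+\|\phi\|_{\frac{2n}{n-4}}\big).$$
So $S_\lambda$ is empty whenever $\theta_\lambda$ is below a dimensional constant. By the decay of $V$ and $W$, this is the case for large $\lambda$.

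Let $\bar\lambda\ge\lambda_0$ be the least number such that $S_\lambda$ is empty for all $\lambda>\bar\lambda$, and suppose $\bar\lambda>\lambda_0$. On the connected set $\Sigma_{\bar\lambda}$ we have $u\ge u_{\bar\lambda}$ and $Z\ge Z_{\bar\lambda}$, and hence $z\ge z_{\bar\lambda}$. So $u-u_{\bar\lambda}$ is superharmonic. It is not identically zero, by (i) or (ii), and is therefore positive. By (7), $Z-Z_{\bar\lambda}$ is then strictly superharmonic, and so it is also positive.

Dominated convergence now gives $\theta_\lambda\to0$ as $\lambda\to\bar\lambda$, contradicting the choice of $\bar\lambda$. Thus $u\ge u_\lambda$ on $\Sigma_\lambda$ for all $\lambda>\lambda_0$, which proves the proposition. $\square$

**Corollary 11.** *Let $\Lambda\subset\mathbf S^n$ be finite. Let $U^{2b}\mathring g$ be admissible on $\mathbf S^n\setminus\Lambda$, with $U$ unbounded. Then every open round ball disjoint from $\Lambda$ is convex.*

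*Proof.* Send a point of $\partial B\setminus\Lambda$ to infinity and apply case (i). $\square$

The local version requires control of $Z$ on an outer boundary, which Lemma 7(b) provides. The use of a fixed outer boundary follows [CL] and [JX].

**Proposition 12.** *Let $u$ be admissible in $B_1\setminus\{0\}$ and let $M>0$. There is $\rho_0>0$ such that every open ball $B\subset B_{\rho_0}\setminus\{0\}$ on which $u\le M\operatorname{dist}(\cdot,\partial B)^{-a}$ is convex.*

*Proof.* By Lemma 7(b), fix $r_0<1$ such that $Z^*>0$ on $\{|y|=1/r_0\}$. For small $\xi\neq0$ consider the chart $y=(x-\xi)/|x-\xi|^2$. In it the metric has conformal factor
$$u^\xi(y)=|y|^{-2a}u(\xi+y/|y|^2),$$
which is regular at infinity. Let $D_\xi$ be the image of $\{|x|\ge r_0\}\cup\{\infty\}$. By continuity there is $c_0>0$ such that, for all small $\xi$, we have $D_\xi\subset B_{2/r_0}$ and $u^\xi,Z^\xi\ge c_0$ on $\partial D_\xi$.

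Given $B$ of radius $\rho$, choose $\xi\in\partial B\setminus\{0\}$ and write $B=B_\rho(\xi+\rho e)$ with $|e|=1$. In the $y$ chart, $B$ is the half-space $\{y\cdot e>\lambda_0\}$ with $\lambda_0=1/(2\rho)$, and it does not contain the image of the puncture. For small $\rho_0$ we have $\lambda_0\ge10/r_0$.

Let $\lambda>\lambda_0$ and $s=1/(2\lambda)<\rho$. The reflection of $\partial D_\xi$ in $\{y\cdot e=\lambda\}$ lies in $B_{\lambda/5}(2\lambda e)$. Points $y$ of this ball correspond to points $x\in B_{s/9}(\xi+se)$. Since $B_s(\xi+se)\subset B$, the hypothesis and Lemma 5 give $|\nabla^mu(x)|\le Cs^{-a-m}$ for $m\le2$, with $C=C(n,M)$. As $|y|$ is comparable to $1/s$,
$$u^\xi(y)\le Cs^a,\qquad Z^\xi(y)\le|\Delta u^\xi(y)|\le Cs^{a+2}.$$
Both are less than $c_0$ when $\rho_0$ is small, so case (ii) of Proposition 10 applies. $\square$

### 3.2. *A priori* bounds

**Lemma 13.** *Let $u_i$ be admissible near $\overline B_{d_i}(x_i)$, with $d_i^au_i(x_i)\to\infty$. Along a subsequence there are balls $B^i\subset B_{d_i}(x_i)$ of radius $\rho_i$ which are not convex, and on which $u_i\le M\rho_i^{-a}$ with $M$ independent of $i$.*

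*Proof.* Let $\xi_i$ maximize $(d_i-|x-x_i|)^au_i(x)$. Put $\sigma_i=\frac12(d_i-|\xi_i-x_i|)$ and $\ell_i=u_i(\xi_i)^{-b}$. Then $\sigma_i/\ell_i\to\infty$. The functions $\ell_i^au_i(\xi_i+\ell_iy)$ equal $1$ at the origin and are at most $2^a$ on $\{|y|<\sigma_i/\ell_i\}$.

By Lemma 6 and Theorem 8 they subconverge to a bubble (4). On the boundary of $B_{2\ell}(x_0)$, the logarithm of this bubble has normal derivative $-4a/(5\ell)<-a/(2\ell)$. So (11) fails for this ball, and we scale it back. $\square$

**Theorem 14.** *(a) Let $u$ be admissible in $B_1\setminus\{0\}$. There is $C$ such that, for small $|x|$ and all unit vectors $e\perp x$,*
$$u(x)\le C|x|^{-a},\qquad|\partial_e\log u(x)|\le C.$$

*(b) If $U^{2b}\mathring g\in\mathcal M_k$ has singular set $\Lambda$, then $U\le C\operatorname{dist}_{\mathring g}(\cdot,\Lambda)^{-a}$, where $C$ depends only on $n$.*

*Proof.* (a) Suppose $|x_i|^au(x_i)\to\infty$ with $x_i\to0$. Lemma 13 with $d_i=|x_i|/2$ then contradicts Proposition 12. This proves the first bound, and Lemma 5 gives $|x||\nabla\log u|\le C$.

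If $0\notin B$, then $|x|\ge\operatorname{dist}(x,\partial B)$ on $B$. So Proposition 12 now shows that all balls in some $B_{\rho_0}\setminus\{0\}$ are convex. Let $\rho=\rho_0/2$, $|x|<\rho$ and $h=(\rho^2-|x|^2/4)^{1/2}$. The ball $B_\rho(x/2-he)$ has both $0$ and $x$ on its boundary. At $x$, inequality (11) reads
$$h\,\partial_e\log u\ge-a-\tfrac12\,x\cdot\nabla\log u\ge-C.$$
Replacing $e$ by $-e$ completes the proof of (a).

(b) Completeness implies that $U$ is unbounded. If the estimate failed along a sequence of metrics and points, we would apply Lemma 13 in stereographic charts centered at these points. The resulting balls contradict Corollary 11. $\square$

## 4. Pohozaev invariants

Put $t=-\log|x|$, $\theta=x/|x|$, $v=|x|^au$ and $A=a^2+2a+2$. Equation (3) becomes
$$\begin{aligned}(\partial_t^2+\Delta_\theta)^2v&-2Av_{tt}-2a(a+2)\Delta_\theta v+a^2(a+2)^2v\\&=a(a+3)\,v^b\big(-\partial_t^2-\Delta_\theta+(a+1)^2\big)v^{1+b}.\end{aligned}\tag{13}$$
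Define
$$\begin{aligned}\mathcal H_0(v)&=v_tv_{ttt}-\tfrac12v_{tt}^2-|\nabla_\theta v_t|^2+\tfrac12(\Delta_\theta v)^2-Av_t^2+a(a+2)|\nabla_\theta v|^2+\tfrac12a^2(a+2)^2v^2,\\ \mathcal H_1(v)&=\gamma v^{2b}\big(v_t^2-|\nabla_\theta v|^2-a^2v^2\big).\end{aligned}$$
Multiply (13) by $v_t$ and integrate over $\mathbf S^{n-1}$. The left side gives $\frac d{dt}\int\mathcal H_0$, and the right side gives $-\frac d{dt}\int\mathcal H_1$. Hence
$$\mathcal P(u)=\frac1{|\mathbf S^{n-1}|}\int_{\{t\}\times\mathbf S^{n-1}}\big(\mathcal H_0(v)+\mathcal H_1(v)\big)\,d\theta\tag{14}$$
does not depend on $t$. We also write it as $\mathcal P(v)$. It is unchanged by translations and reflections in $t$. For the corresponding invariant in the constant $Q$-curvature problem, see [JX] and [ADR].

Let $u$ be admissible in $B_1\setminus\{0\}$, and let $\bar v(t)$ be the mean of $v$ over $\mathbf S^{n-1}$. By Theorem 14(a) and Lemma 5, for large $t$ we have
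$$C^{-1}\bar v\le v\le C\bar v\le C^2,\qquad|\nabla^mv|\le C_mv,\qquad|\nabla_\theta v|\le Ce^{-t}v.\tag{15}$$

**Proposition 15.** *If $\liminf_{t\to\infty}\bar v(t)=0$, then $\mathcal P(u)=0$ and $u$ extends to an admissible solution in $B_1$.*

*Proof.* By (15), $|\mathcal P(u)|\le C\bar v(t)^2$ for large $t$, so $\mathcal P(u)=0$.

Let $t_i\to\infty$ be any sequence with $\bar v(t_i)\to0$. By (15), the functions $v(t_i+\cdot,\cdot)/\bar v(t_i)$ subconverge smoothly to a positive function $h$. The function $H=|x|^{-a}h$ is biharmonic on $\mathbf R^n\setminus\{0\}$, and both $H$ and $H^{1+b}$ are superharmonic.

By the theorems of Bôcher and Liouville, $-\Delta H=c_1+c_2|x|^{2-n}$ with $c_1,c_2\ge0$. Positivity of $H$ forces $c_1=0$. Thus $H=\beta|x|^{4-n}+H_1$ with $\beta\ge0$ and $H_1$ harmonic. Comparison with small multiples of $-(1+|x|^{2-n})$ shows $H_1\ge0$, so $H_1=\alpha+\alpha'|x|^{2-n}$. The spherical means of $H^{1+b}$ are $O(r^{2-n})$ as $r\to0$, which forces $\alpha'=0$.

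Therefore $h=\alpha e^{-at}+\beta e^{at}$. Dividing (14) by $\bar v(t_i)^2$ and passing to the limit gives
$$0=\mathcal H_0(h)=(n-2)(a^2h^2-h_t^2).$$
We conclude that $|\bar v'(t_i)|/\bar v(t_i)\to a$ along every such sequence.

Hence there is $\delta>0$ such that $|\bar v'|\ge\frac a2\bar v$ whenever $t$ is large and $\bar v\le\delta$. There are arbitrarily large times at which $\bar v<\delta$ and $\bar v'<0$. After such a time $\bar v'$ cannot vanish, so $\bar v\to0$ and $\bar v'/\bar v\to-a$.

By (15), it follows that $|\nabla^mu|=O(|x|^{-m-\sigma})$ for every $\sigma>0$. Since $n\ge5$, the system (7) holds across the origin in the sense of distributions. Near the origin $Z\in L^2$, and $u,V\in L^q$ for all finite $q$. Iterating the $L^q$ estimates gives $u,Z\in W^{2,q}$ for all finite $q$. By Lemma 7(a), $u(0)>0$, so $u$ is smooth. Finally $J(0)>0$ by (8). $\square$

## 5. Delaunay metrics

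Let $\mathcal D$ be the set of functions $v(t)$ on $\mathbf R$, with $0<\inf v\le\sup v<\infty$, for which $|x|^{-a}v$ is admissible. With $L=-d^2/dt^2$, equation (13) becomes
$$(L+a^2)(L+(a+2)^2)v=2\gamma v^{2b}\Big(-v''-b\frac{v'^2}v+a(a+1)v\Big),\tag{16}$$
and the last bracket equals $aJv^{1+2b}$. The only constant solution is $\epsilon_n$, and it belongs to $\mathcal D$.

By Lemmas 5 and 6, each $v\in\mathcal D$ has bounded derivatives, and every sequence of its translates subconverges to an element of $\mathcal D$ with the same Pohozaev invariant.

### 5.1. A cooperative Hamiltonian system

**Lemma 16.** *Every $v\in\mathcal D$ satisfies*
$$J\ge a+2,\qquad\mathcal P(v)>0,\qquad\gamma v^{2b}<A,\qquad\zeta:=-v''+a^2v-\kappa v^{1+2b}>0.$$

*Proof.* By passing to a limit of translates, we may assume in each step that the relevant infimum or supremum is attained. At a minimum of $J$, equation (8) gives $J\ge a+2$.

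Let $X=Jv^{2b}$. At a critical point of $v$ we have $v''=a(a+1-X)v$, and so
$$\frac{2\mathcal P(v)}{a^2v^2}=(a+2)^2-(a+1-X)^2-2\gamma v^{2b}.$$
At a minimum of $v$ we have $0<X\le a+1$ and $v^{2b}\le X/(a+2)$. The right side is then at least
$$2a+3+(a+1)X-\frac{(a+1)(a+3)}{a+2}X\ \ge\ 2a+3-\frac{(a+1)^2}{a+2}\ >0.$$
So $\mathcal P(v)>0$. At a maximum of $v$, the same identity now gives $\gamma v^{2b}<\frac12(a+2)^2<A$.

The operator $L+(a+2)^2$ has a positive inverse on bounded functions, so (16) implies $(L+a^2)v>0$. Equation (16) can also be written as
$$(L+(a+2)^2)\zeta=\gamma v^{2b}(L+a^2)v.$$
Therefore $\zeta>0$. $\square$

Set $y=v''-Av+\kappa v^{1+2b}=-\zeta-(n-2)v$, and
$$G(v,y)=\tfrac12\big(y+Av-\kappa v^{1+2b}\big)^2-\tfrac12a^2(a+2)^2v^2+\gamma a^2v^{2+2b}.$$
A direct computation turns (16) into the reversible Hamiltonian system
$$v''=G_y,\qquad y''=G_v,\qquad\mathcal P=v'y'-G(v,y).\tag{17}$$
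Using $A^2-a^2(a+2)^2=(n-2)^2$, we find $G_{yy}=1$ and
$$G_{vy}=A-\gamma v^{2b},\qquad G_{vv}=(n-2)^2+\gamma(\gamma+2b\kappa)v^{4b}+2b\gamma v^{2b-1}\zeta.\tag{18}$$

By Lemma 16, all orbits of $\mathcal D$ lie in the convex region
$$\{v>0,\ \ \gamma v^{2b}<A,\ \ y+(n-2)v<0\}.$$
So the difference $(\phi,\omega)$ of two such orbits solves a system
$$\phi''=p\phi+\omega,\qquad\omega''=q\phi+p\omega,\qquad p\ge0,\quad q\ge(n-2)^2.\tag{19}$$
The same is true of any solution of the linearized equation along such an orbit.

We call a solution of (19) *tame* if it is $O(e^{|t|})$ on $\mathbf R$. The next lemma adapts the comparison argument of van den Berg [vdB], also used in [FK].

**Lemma 17.** *At every $t$, a nonzero tame solution of (19) satisfies $\phi\omega<0$ or $\phi'\omega'<0$. In particular $(\phi,\phi')$ never vanishes.*

*Proof.* Suppose both products are nonnegative at $t_0$. After changing sign and reversing time if necessary, $\phi,\omega,\phi',\omega'$ are all nonnegative at $t_0$. They remain so for $t\ge t_0$, because the coefficients of (19) are nonnegative.

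Then $f=(n-2)\phi+\omega$ satisfies $f''\ge(n-2)f$. Its data at $t_0$ are nonnegative and not both zero. So $f$ grows at least like $e^{\sqrt{n-2}\,t}$, and the solution is not tame. $\square$

At the constant solution, the coefficients of the linearized equation satisfy $q_*-p_*^2=2a(a+2)^2>0$. Hence $p_*\pm\sqrt{q_*}=\pm\mu_\pm^2$, with $\mu_+>1$ and $\mu_->0$. The general solution of the linearized equation there is
$$(\phi,\omega)=(c_1e^{\mu_+t}+c_2e^{-\mu_+t})\,(1,\sqrt{q_*})+c_3\cos(\mu_-t+\tau)\,(1,-\sqrt{q_*}).\tag{20}$$

### 5.2. Classification

**Proposition 18.** *The set $\mathcal D$ consists of the translates of a family $v_\epsilon$, $\epsilon\in(0,\epsilon_n]$, with $v_\epsilon(0)=\min v_\epsilon=\epsilon$. Here $v_{\epsilon_n}$ is constant. For $\epsilon<\epsilon_n$, the function $v_\epsilon$ is nonconstant and periodic, and it and its period depend smoothly on $\epsilon$.*

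*The function $\Pi(\epsilon)=\mathcal P(v_\epsilon)$ is continuous on $(0,\epsilon_n]$, tends to $0$ as $\epsilon\to0$, and satisfies $\Pi'>0$ on $(0,\epsilon_n)$.*

*Proof. Step 1: periodicity.* Let $v\in\mathcal D$ be nonconstant. Applying Lemma 17 to $(v',y')$ shows that the zeros of $v'$ are simple. Applying it to the difference of $v$ and a reflection of $v$ shows that $v$ is even about each critical point. So if $v$ has two critical points, it is periodic, with one maximum and one minimum in each period.

Otherwise $v$ is eventually strictly monotone, and so it converges to $\epsilon_n$ as $t\to\infty$. Let $(\phi,\omega)$ be the difference between its orbit and the constant one. Then $\phi$ eventually has one sign, and $N=|(\phi,\omega,\phi',\omega')|\to0$.

Choose $t_i\to\infty$ such that $N\le N(t_i)$ on $[t_i,\infty)$. Translate by $t_i$, divide by $N(t_i)$ and pass to a limit. We obtain a nonzero solution (20) which is bounded on $[0,\infty)$, and whose first component does not change sign there. So $c_1=c_3=0$. For large $i$ we then have $\phi\omega>0$ and $\phi'\omega'>0$ at $t_i$, contradicting Lemma 17.

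*Step 2: the necksize.* Integrating $y''=G_v$ over a period gives
$$2\gamma a(a+1)\int v\,(v^{2b}-\epsilon_n^{2b})=-2b\gamma\int v^{2b-1}v'^2<0.$$
So $\min v<\epsilon_n$ for nonconstant $v\in\mathcal D$. By Lemma 17, the minimum determines $v$ up to translation.

*Step 3: existence.* Let $I\subset(0,\epsilon_n)$ be the set of minima of nonconstant elements of $\mathcal D$. Theorem 9 and (20) give periodic orbits near the constant solution. These have $J>0$, so $I$ is not empty. By Lemma 6 and the upper bound in Lemma 16, $I$ is closed in $(0,\epsilon_n)$.

To see that $I$ is open, let $\epsilon\in I$ and let $2T$ be the period of $v_\epsilon$. Solve (17) with initial data $(v,y,v',y')(0)=(\tilde\epsilon,\eta,0,0)$, and consider the map
$$(\tilde\epsilon,\eta,s)\mapsto(v',y')(s).$$
It vanishes at the data of $v_\epsilon$ with $s=T$. There, its $\eta$-derivative has two positive entries, since it comes from the solution of (19) with initial data $(0,1,0,0)$. Its $s$-derivative is $(v'',y'')(T)$. This has entries of opposite signs, by Lemma 17 applied to $(v',y')$.

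These two vectors are independent, so the implicit function theorem gives smooth functions $\eta(\tilde\epsilon)$ and $s(\tilde\epsilon)$ on which the map vanishes. By reversibility the corresponding solutions are periodic. They are close to $v_\epsilon$ over a period, so they have $J>0$ and $v''(0)>0$. Hence they lie in $\mathcal D$ and have minimum $\tilde\epsilon$. Thus $I=(0,\epsilon_n)$, and the family is smooth.

*Step 4: monotonicity.* The solution $\partial_\epsilon(v_\epsilon,y_\epsilon)$ of the linearized equation grows at most linearly. Its data at $t=0$ are $(1,\eta'(\epsilon),0,0)$, so Lemma 17 gives $\eta'(\epsilon)<0$. Applied to $(v_\epsilon',y_\epsilon')$, the lemma gives $v_\epsilon''(0)>0>y_\epsilon''(0)$. Since $\Pi(\epsilon)=-G(\epsilon,\eta(\epsilon))$,
$$\Pi'(\epsilon)=-y_\epsilon''(0)-v_\epsilon''(0)\,\eta'(\epsilon)>0.$$

As $\epsilon\to\epsilon_n$, any limit of $v_\epsilon$ lies in $\mathcal D$ and has minimum $\epsilon_n$, so it is constant. Hence $\Pi$ is continuous at $\epsilon_n$. Finally $0<\Pi(\epsilon)\le\frac12a^2(a+2)^2\epsilon^2$. $\square$

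By Lemma 17, the tame solutions of the linearized equation along $v_\epsilon$ form a space of dimension at most two. For $\epsilon<\epsilon_n$ it is therefore spanned by the $t$- and $\epsilon$-derivatives of $(v_\epsilon,y_\epsilon)$.

## 6. Proofs of the main theorems

### 6.1. Asymptotics

The rate of convergence comes from a linearization argument in the spirit of [KMPS].

*Proof of Theorem 2.* By Proposition 15 and (15), we may assume that $v$ lies between two positive constants for large $t$. By Lemma 6 and (15), every sequence $v(t_i+\cdot,\cdot)$ with $t_i\to\infty$ subconverges to an element of $\mathcal D$ with invariant $\mathcal P(u)$. Hence $\mathcal P(u)=\Pi(\epsilon)>0$ for a unique $\epsilon$, and all these limits are translates of $v_\epsilon$.

The derivative of $v$ along a rotation field of $\mathbf S^{n-1}$ solves the linearization of (13), and it is $O(e^{-t})$ by (15). Elliptic estimates show that $v-\bar v$ and all its derivatives are $O(e^{-t})$.

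Now expand (13) and (14) about $\bar v$ and average in $\theta$. The terms linear in $v-\bar v$ have mean zero. Put $\bar y=\bar v''-A\bar v+\kappa\bar v^{1+2b}$ and $Y=(\bar v,\bar y,\bar v',\bar y')$. If $\mathcal X$ and $\mathcal E$ denote the vector field and the Hamiltonian of (17), we obtain
$$Y'=\mathcal X(Y)+O(e^{-2t}),\qquad\mathcal E(Y)=\Pi(\epsilon)+O(e^{-2t}).\tag{21}$$
Let $\Gamma\subset\mathbf R^4$ be the orbit of $v_\epsilon$, and let $d(t)=\operatorname{dist}(Y(t),\Gamma)$. We know that $d(t)\to0$, and we claim that $d(t)=O(e^{-t})$.

Suppose instead that $e^{s_i}d(s_i)\to\infty$. Let $t_i$ maximize $e^{-|t-s_i|}d(t)$ over a fixed half-line $[t_0,\infty)$, and put $\delta_i=d(t_i)$. Then
$$d(t)\le\delta_ie^{|t-t_i|}\quad\text{for }t\ge t_0,\qquad\delta_ie^{t_i}\to\infty.$$
In particular $t_i\to\infty$, $\delta_i\to0$ and $e^{-2t_i}=o(\delta_i^2)$.

Let $Y_i$ be the solution of (17) in $\Gamma$ whose initial value is nearest to $Y(t_i)$. Along a subsequence, $Y_i\to Y_\infty$. By (21) and Gronwall's inequality, $(Y(t_i+\cdot)-Y_i)/\delta_i$ subconverges locally uniformly to a solution $\Phi$ of the linearized equation along $Y_\infty$, with $|\Phi(0)|=1$.

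*Case $\epsilon<\epsilon_n$.* Write $\Phi=\sigma Y_\infty'+\Phi^\perp$, with $\Phi^\perp$ orthogonal to $Y_\infty'$. Since $\Gamma$ is a smooth closed curve,
$$\sigma(0)=0,\qquad|\Phi^\perp(t)|=\lim_{i\to\infty}d(t_i+t)/\delta_i\le e^{|t|}.$$
Both $\Phi$ and $Y_\infty'$ solve the linearized equation, which gives $|\sigma'|\le C|\Phi^\perp|$. So $\Phi$ is tame, and it is a combination of the $t$- and $\epsilon$-derivatives of the Delaunay family.

By (21), $d\mathcal E(\Phi(0))=0$. Since $\Pi'(\epsilon)>0$, the $\epsilon$-derivative does not occur in this combination. Then $\Phi$ is a constant multiple of $Y_\infty'$, and $\sigma(0)=0$ forces $\Phi=0$. This is a contradiction.

*Case $\epsilon=\epsilon_n$.* Here $\Gamma$ is a point and $|\Phi|\le e^{|t|}$. So $c_1=c_2=0$ and $c_3\ne0$ in (20). By (21), $\mathcal E(Y(t_i))-\Pi(\epsilon_n)=o(\delta_i^2)$. Hence the Hessian of $\mathcal E$ at the equilibrium, as a quadratic form, vanishes on $\Phi(0)$.

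This form is constant along $\Phi$. At a zero of the cosine in (20) it equals $2\phi'\omega'<0$, which is again a contradiction. The claim follows.

If $\epsilon=\epsilon_n$, the proof is complete. Otherwise let $Y_\epsilon$ be the solution of (17) given by $v_\epsilon$, and let $Y_\epsilon(s(t))$ be the point of $\Gamma$ nearest to $Y(t)$, with $s$ smooth for large $t$. Differentiating the relation $(Y-Y_\epsilon(s))\cdot Y_\epsilon'(s)=0$ gives $s'=1+O(e^{-t})$. Hence $s(t)=t+\tau+O(e^{-t})$ for some $\tau$, and
$$v(t,\theta)=v_\epsilon(t+\tau)+O(e^{-t}).\qquad\square$$

**Remark.** The error term cannot be improved. For a unit vector $\xi$, a Möbius transformation fixing the origin carries $v_\epsilon$ to
$$|\theta-e^{-t}\xi|^{-a}\,v_\epsilon\big(t+\log|\theta-e^{-t}\xi|\big)=v_\epsilon+e^{-t}\langle\theta,\xi\rangle(av_\epsilon-v_\epsilon')+O(e^{-2t}),$$
and the periodic function $av_\epsilon-v_\epsilon'$ is not identically zero.

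### 6.2. The twice punctured sphere

*Proof of Theorem 1.* Let $u$ be admissible on $\mathbf R^n\setminus\{0\}$. If $\mathcal P(u)=0$, then $u$ extends across the origin by Theorem 2, and it is a bubble by Theorem 8.

Otherwise apply Theorem 2 to $u$ and to its Kelvin transform, which has the same invariant. We find that $v$ lies between two positive constants on the whole cylinder. In particular $u$ is unbounded near $0$. By Corollary 11, both half-spaces bounded by any hyperplane through the origin are convex. So $\partial_eu(x)=0$ whenever $e\perp x$, and $u$ is radial. Thus $v\in\mathcal D$, and Proposition 18 completes the proof. $\square$

### 6.3. Sequential compactness

*Proof of Theorem 3.* By Theorem 14(b) and Lemma 6, a subsequence of the $g_i$ converges in $C^\infty_{\rm loc}(\mathbf S^n\setminus\{p_1,\dots,p_k\})$ to a limit $g$, which is either zero or admissible. Put $\Pi(0)=0$, so that $\Pi$ is continuous and strictly increasing on $[0,\epsilon_n]$.

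Fix $j$. Choose stereographic charts centered at $p_j^i$ which converge to a chart centered at $p_j$. By Theorem 2, the Pohozaev invariant of $g_i$ in the $i$-th chart is $\Pi(\epsilon_j(g_i))$. Since the limiting punctures are distinct, we can evaluate (14) on a small sphere of fixed radius, near which the convergence is smooth. So the expression (14) for $g$ at $p_j$ equals $\Pi(\bar\epsilon_j)$.

If some $\bar\epsilon_j$ is positive, it follows that $g$ is not zero. Whenever $g$ is not zero, Theorem 2 shows that it extends smoothly over each $p_j$ with $\bar\epsilon_j=0$. At each remaining $p_j$ it is asymptotic to a Delaunay metric of necksize $\bar\epsilon_j$, and so it is complete there. If no puncture remains, $g$ is round by Theorem 8.

The final assertion follows by first passing to a subsequence along which the punctures and the necksizes converge. $\square$

## References

[ADR] J. H. Andrade, J. M. do Ó and J. Ratzkin, *Compactness within the space of complete, constant Q-curvature metrics on the sphere with isolated singularities*, Int. Math. Res. Not. (2022).

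[CGS] L. Caffarelli, B. Gidas and J. Spruck, *Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth*, Comm. Pure Appl. Math. 42 (1989).

[CHY] S.-Y. A. Chang, Z.-C. Han and P. Yang, *Some remarks on the geometry of a class of locally conformally flat metrics*, in Geometric Analysis, Progr. Math. 333 (2020).

[CL] C.-C. Chen and C.-S. Lin, *Local behavior of singular positive solutions of semilinear elliptic equations with Sobolev exponent*, Duke Math. J. 78 (1995).

[CLO] W. Chen, C. Li and B. Ou, *Classification of solutions for an integral equation*, Comm. Pure Appl. Math. 59 (2006).

[FGWW] R. L. Frank, Y. Ge, G. Wang and W. Wei, *A new sharp Sobolev inequality between the Q-curvature and the scalar curvature on Euclidean space*, arXiv:2610.39659.

[FK] R. L. Frank and T. König, *Classification of positive singular solutions to a nonlinear biharmonic equation with critical exponent*, Anal. PDE 12 (2019).

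[GM] M. Gursky and A. Malchiodi, *A strong maximum principle for the Paneitz operator and a non-local flow for the Q-curvature*, J. Eur. Math. Soc. 17 (2015).

[GWW] Y. Ge, G. Wang and W. Wei, *A Yamabe problem for the quotient between the Q curvature and the scalar curvature*, arXiv:2603.15074.

[Jin] X. Jin, *Conformal Ricci curvature and spectral estimates*, arXiv:2609.02104.

[JLW] X. Jiang, M. Li and Z. Wang, *Bonnet–Myers type theorems for Q-curvature on four-manifolds*, arXiv:2607.25343.

[JX] T. Jin and J. Xiong, *Asymptotic symmetry and local behavior of solutions of higher order conformally invariant equations with isolated singularities*, Ann. Inst. H. Poincaré Anal. Non Linéaire 38 (2021).

[KMPS] N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, *Refined asymptotics for constant scalar curvature metrics with isolated singularities*, Invent. Math. 135 (1999).

[Lin] C.-S. Lin, *A classification of solutions of a conformally invariant fourth order equation in $\mathbf R^n$*, Comment. Math. Helv. 73 (1998).

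[Lu] H. Lu, *Liouville theorem for the constant Q/R-curvature equation*, arXiv:2609.07256.

[LWW] C. Li, G. Wang and W. Wei, *Blow-up phenomena for the constant Q/R-curvature equation*, arXiv:2604.20571.

[MHO] K. Meyer, G. Hall and D. Offin, *Introduction to Hamiltonian Dynamical Systems and the N-Body Problem*, 2nd ed., Springer, 2009.

[Pol] D. Pollack, *Compactness results for complete metrics of constant positive scalar curvature on subdomains of $S^n$*, Indiana Univ. Math. J. 42 (1993).

[Sch] R. Schoen, *The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation*, Comm. Pure Appl. Math. 41 (1988).

[vdB] J. B. van den Berg, *The phase-plane picture for a class of fourth-order conservative differential equations*, J. Differential Equations 161 (2000).
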